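\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Ph}{\mathcal{P}}
\newcommand{\Bl}{\mathcal{B}}

\numberwithin{equation}{section}

\title[Embedding and reducible shifts of finite type]{A Krieger Embedding Theorem for Arbitrary Shifts of Finite Type and Their Factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give necessary and sufficient conditions for a subshift to embed into an arbitrary shift of finite type (SFT), and for an arbitrary SFT to embed into an arbitrary sofic shift. Neither irreducibility nor an entropy gap is assumed. The conditions reduce the embedding problem for two sofic shifts, at least one of which has finite type, to the conjugacy problem for mixing SFTs. By the recent solution of the latter problem, the former is decidable. In particular, it is decidable whether one SFT embeds into another.
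\end{abstract}

\maketitle

\section{Introduction}

Write $h(Z)$ for the topological entropy of a subshift $Z$, and $q_n(Z)$ for the number of its points of least period $n$. The basic result on embeddings of subshifts is the following.

\begin{theorem}[W. Krieger \cite{Kr1}]\label{Krieger}
A subshift $Z$ embeds into a mixing SFT $Y$ of larger entropy if and only if $q_n(Z)\le q_n(Y)$ for every $n$.
\end{theorem}

These conditions do not suffice when $Y$ is a mixing sofic shift \cite{B}, nor when $Y$ is a reducible SFT. For instance, let $Z$ consist of the nondecreasing sequences in $\{0,1,2\}^{\mathbb Z}$, and let $Y$ be the disjoint union of the full $2$-shift and a fixed point. Krieger's conditions hold. But the three fixed points of $Z$ are linked by connecting orbits, so an embedding would have to put all of them in the full $2$-shift.

Connecting orbits are a real difficulty in the reducible case. They are what Kim and Roush used for the first counterexample to Williams' conjecture \cite{KR}. For embeddings, the trouble is that $Z$ may fill some irreducible components of $Y$ completely, which leaves no entropy to spare for Krieger's marker construction.

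In this paper we solve the embedding problem whenever the target is an SFT, and whenever the source is an SFT and the target is sofic. Both are cases of one question. Given a factor code $\pi:U\to Y$ on an arbitrary SFT, when is there a sliding block code $\psi:Z\to U$ such that $\pi\circ\psi$ is injective? Theorem~\ref{main} answers this for every subshift $Z$, and Theorem~\ref{decide} shows that the answer is decidable when $Z$ is sofic. Consequently (Corollary~\ref{either}):

\smallskip
\begin{quote}
\emph{It is decidable whether one sofic shift embeds into another, provided that at least one of the two is of finite type.}
\end{quote}
\smallskip

\noindent The procedure calls the recent algorithm for conjugacy of mixing SFTs \cite{C}. This cannot be avoided, since for mixing SFTs of equal entropy an embedding is the same thing as a conjugacy. Theorem~\ref{main} does not depend on \cite{C}.

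In contrast with conjugacy, embeddability turns out to depend very little on the connecting orbits. What matters is which pieces of the nonwandering set are connected, together with finitely many counts of orbits between finite components. Here is the simplest case, which we deduce at the end of Section~\ref{sec:main}. The irreducible components of an SFT are ordered by the existence of a connecting orbit.

\begin{proposition}\label{special}
Let $Z$ and $Y$ be SFTs whose irreducible components are all mixing and infinite. Then $Z$ embeds into $Y$ if and only if there is an order-preserving map from the components of $Z$ to those of $Y$ such that each component $Y_j$ of $Y$ satisfies one of the following:
\begin{enumerate}
\item Exactly one component is sent to $Y_j$, and it is conjugate to $Y_j$.
\item Each component $C$ sent to $Y_j$ has $h(C)<h(Y_j)$, and the sum of $q_n(C)$ over these components is at most $q_n(Y_j)$, for every $n$.
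\end{enumerate}
\end{proposition}

For example, the edge shifts of the matrices $\left(\begin{smallmatrix}2&a\\0&2\end{smallmatrix}\right)$, $a\ge1$, all embed into one another.

The closest earlier results concern irreducible targets. Embeddings that factor through a given cover were characterized by MacDonald \cite{Mac} for mixing $U$, and by Marcus, Meyerovitch, Thomsen and Wu \cite{MMTW} for irreducible $U$; see also \cite{Kr3}. We use their theorem. Thomsen \cite[Theorem 8.6]{T} treated the embedding of a mixing SFT into a sofic shift. Marcus, Meyerovitch and Wu \cite{MMW} characterized the subshifts that embed into an irreducible near Markov shift, and proved decidability for irreducible sofic sources of smaller entropy. On the reducible side, Salo and T\"orm\"a \cite{ST2} studied countable sofic shifts of rank $2$. The decision problem for general SFTs, and its relation to conjugacy, is discussed in \cite[Section 9]{CHP}.

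We do not settle the case in which both shifts are strictly sofic. Example~\ref{defects} shows that further obstructions arise there. Proposition~\ref{AFT} shows that extending the decidability theorem of \cite{MMW} to targets of almost finite type would already require deciding embeddability between arbitrary SFTs, in spite of the entropy gap.

Section~\ref{sec:prelim} fixes terminology and introduces placements. Section~\ref{sec:main} contains the embedding theorem. Section~\ref{sec:placements} establishes two effective properties of covers and placements, and Section~\ref{sec:decide} deals with decidability.

\section{Preliminaries}\label{sec:prelim}

We follow the terminology of \cite{LM}. The shift map is $\sigma$, and $\Bl_n(Z)$ is the set of words of length $n$ in $Z$. For a set $E$ of points, $\#E\in\{0,1,\dots,\infty\}$ denotes \emph{the number of orbits that meet $E$}.

Throughout, $\pi:U\to Y$ is a factor code on an SFT $U$. We take it to be a $1$-block code on an edge shift. A \emph{$\pi$-embedding} of a subshift $Z$ is a sliding block code $\psi:Z\to U$ such that $\pi\circ\psi$ is injective. When $\pi$ is the identity, this is an embedding into $U$.

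The $n$th \emph{Markov approximation} $Z^{(n)}$ of $Z$ is the SFT of all points whose words of length $n$ lie in $\Bl_n(Z)$. These SFTs decrease to $Z$.

\begin{lemma}\label{compact}
Let $E_1\supseteq E_2\supseteq\cdots$ be subshifts with intersection $E$.
\begin{enumerate}
\item If $E$ is an SFT, possibly empty, then $E_n=E$ for large $n$.
\item The block map of a $\pi$-embedding of $E$ defines a $\pi$-embedding of $E_n$ for large $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $m$, compactness gives $\Bl_m(E_n)=\Bl_m(E)$ for large $n$. This proves (1). It also proves (2), since mapping into $U$ and having a given sliding block code as left inverse are conditions on words of bounded length.
\end{proof}

In particular, suppose that $\pi$ is injective on the union of finitely many disjoint subshifts of $U$. Then their high Markov approximations are disjoint subshifts of $U$, and $\pi$ is injective on the union of these.

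Let $X$ be an SFT. Its nonwandering set is a disjoint union of irreducible SFTs, the \emph{components} of $X$. A component of period $d$ splits into $d$ clopen sets that are cyclically permuted by $\sigma$ and are mixing SFTs under $\sigma^d$. We call these sets the \emph{phases} of $X$, and write $\Ph(X)$ for the set of all phases. A phase is a single point exactly when its component is finite.

For $x\in X$, let $\alpha(x)$ be the unique phase containing a point left-asymptotic to $x$, and let $\omega(x)$ be the unique phase containing a point right-asymptotic to $x$. Write $\xi\le\eta$ if $(\alpha(x),\omega(x))=(\xi,\eta)$ for some $x$. This is a $\sigma$-invariant partial order, in which distinct phases of one component are incomparable. We write $\xi\lessdot\eta$ if $\xi<\eta$ and no phase lies strictly between them.

A sliding block code $\psi:X\to U$ carries each phase into a phase, because a suitable power of $\sigma$ fixes all phases of both shifts and is transitive on each. The resulting map $\Ph(X)\to\Ph(U)$ commutes with $\sigma$ and preserves order. It sends $\alpha(x)$ and $\omega(x)$ to $\alpha(\psi x)$ and $\omega(\psi x)$. This suggests the following definition.

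\begin{definition}
A \emph{placement} of a subshift $Z$ in $U$ consists of an SFT $X\supseteq Z$ and an order-preserving map $\kappa:\Ph(X)\to\Ph(U)$ that commutes with $\sigma$. For $\xi,\eta\in\Ph(U)$, put
\[
X(\xi,\eta)=\{x\in X:\kappa\alpha(x)=\xi,\ \kappa\omega(x)=\eta\},\qquad Z(\xi,\eta)=Z\cap X(\xi,\eta).
\]
If $U_1,\dots,U_s$ are the components of $U$, the \emph{blocks} of the placement are
\[
X_j=\bigcup_{\xi\subseteq U_j}X(\xi,\xi),\qquad Z_j=Z\cap X_j.
\]
\end{definition}

A placement restricts to any SFT between $Z$ and $X$, without changing the sets $Z(\xi,\eta)$. So when $Z$ is an SFT we take $X=Z$. The sets $U(\xi,\eta)$ are defined by the identity placement of $U$ in itself, and $U(\xi,\xi)=\xi$. A code $Z_j\to U_j$ \emph{respects phases} if it maps each $Z(\xi,\xi)$ into $\xi$.

It is convenient to let an edge $e$ of a graph have any positive integer length $|e|$. Such a graph presents the edge shift of its subdivision into edges of length $1$. A \emph{timed vertex} is a pair $(v,a)$ with $v$ a vertex and $a\in\mathbb Z$. A path from $(v,a)$ to $(w,b)$ is a path from $v$ to $w$ of length $b-a$.

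\begin{lemma}\label{blocks}
Let $\kappa$ be a placement of an SFT $X$ in $U$. Then $X$ is presented by a graph $G$ with the following properties.
\begin{enumerate}
\item Each block $X_j$ is presented by an essential subgraph $G_j$ whose edges have length $1$. The vertex sets of the $G_j$ partition that of $G$.
\item Each timed vertex $(v,a)$ of $G_j$ carries a phase $\xi=[v,a]$ of $U_j$, such that every point of $X_j$ passing through $(v,a)$ lies in $X(\xi,\xi)$.
\item Every edge $e:v\to w$ outside the $G_j$ satisfies $[v,0]<[w,|e|]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Begin with an ordinary essential graph for $X$. Suppose that $x\in X(\xi,\xi)$ passes through $(v,a)$, that $x'\in X(\eta,\eta)$ passes through $(w,b)$, and that there is a path from $(v,a)$ to $(w,b)$. Splicing gives a point of $X(\xi,\eta)$, so $\xi\le\eta$. Taking $(v,a)=(w,b)$ shows that $\xi$ depends only on $(v,a)$. If $\xi$ and $\eta$ lie in the same $U_j$, then $\xi=\eta$ and the spliced point lies in $X_j$.

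Hence the vertices visited by the different blocks are disjoint, and those visited by $X_j$ span a subgraph $G_j$ that presents $X_j$. Every cycle lies in some $G_j$. So only finitely many paths run from one $G_i$ to another without meeting any $G_j$ in between. Replace each of these paths by a single edge of the same length, and discard the remaining vertices.
\end{proof}

In particular, $X_j$ is an SFT, $Z_j$ is a subshift, and the sets $Z(\xi,\xi)$ with $\xi\subseteq U_j$ form a cyclic clopen partition of $Z_j$.

The edges in (3) are the \emph{connecting edges}. The \emph{type} of such an edge is the $\sigma$-orbit of the pair $([v,0],[w,|e|])$. If $\xi\lessdot\eta$, a point of $X(\xi,\eta)$ uses exactly one connecting edge. If moreover the two blocks concerned are single periodic orbits, then
\begin{equation}\label{count}
\#X(\xi,\eta)=\text{the number of connecting edges of type }(\xi,\eta).
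\end{equation}
For the identity placement of an SFT, mixing of the phases gives a constant $K$ such that
\begin{equation}\label{join}
[v,a]\le[w,b],\quad b-a\ge K\quad\Longrightarrow\quad\text{some path joins $(v,a)$ to $(w,b)$.}
\end{equation}

Finally, we need the aperiodic case of the known theorem for irreducible covers.

\begin{theorem}[\cite{Mac} for $d=1$, \cite{MMTW} in general]\label{MacDonald}
Suppose that $U$ is irreducible with period $d$. Let $M$ be a subshift without periodic points that has a cyclic partition into $d$ clopen sets. If $h(M)<h(Y)$, then $M$ has a $\pi$-embedding.
\end{theorem}

\section{An embedding theorem for arbitrary covers}\label{sec:main}

The main result of this section is Theorem~\ref{main}. We start with the step that handles connecting orbits. It needs no spare entropy. Room is made instead by delaying each block relative to the blocks before it.

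\begin{proposition}\label{stretch}
Let $\kappa$ be a placement of an SFT $X$ in an SFT $X'$ with components $X'_1,\dots,X'_s$. Suppose that:
\begin{enumerate}[(i)]
\item Each block $X_j$ has an embedding into $X'_j$ that respects phases.
\item $\#X(\xi,\eta)\le\#X'(\xi,\eta)$ whenever $\xi<\eta$ are single points and $\#X(\xi,\eta)$ is finite.
\end{enumerate}
Then $X$ embeds into $X'$.
\end{proposition}

\begin{proof}
Number the components so that connecting orbits go from smaller to larger indices. Let $G$ and $H$ be the graphs of Lemma~\ref{blocks} for $X$ and for the identity placement of $X'$.

We first arrange that $G_j$ is a subgraph of $H_j$ and that the embedding in (i) is the inclusion. A state splitting of a subgraph extends to the whole graph: put the remaining edges at the split vertex into any class of the partition. Pass to a higher block presentation of $H_j$, which is a sequence of splittings, so that the image of $X_j$ is the edge shift of a subgraph. By the proof of the Decomposition Theorem \cite[Theorem 7.1.2 and Lemma 7.1.3]{LM}, a conjugacy of edge shifts becomes a graph isomorphism after splittings of both graphs. Carry out these splittings for each $j$, extending them to $G$ and $H$. Since the embeddings respect phases, a timed vertex of $G$ now has the same phase in $G$ as in $H$.

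\medskip
\noindent{\bf (Signatures):}
Let $e:v\to w$ be a connecting edge of $G$ from $G_i$ to $G_k$. Put $\xi=[v,0]$ and $\eta=[w,|e|]$, and choose a phase $\zeta$ with $\xi\lessdot\zeta\le\eta$. Say that $\zeta\subseteq X'_m$. The graph $H$ has a connecting edge of type $(\xi,\zeta)$. We choose such an edge $f_e$, and a path $\delta_e$ in $H$ whose first connecting edge is $f_e$, according to four cases.
\begin{enumerate}[(a)]
\item \emph{$X'_i$ is infinite.} Let $\delta_e=c_ef_e$, where $c_e$ is a path of length $r$ in $H_i$.
\item \emph{$X'_i$ is finite and $X'_m$ is infinite.} Let $\delta_e=f_ec_e$, where $c_e$ is a path of length $r$ in $H_m$.
\end{enumerate}
Here $r$ is one large integer, and the $c_e$ are chosen distinct. This is possible because in an irreducible graph other than a cycle, the number of paths of length $r$ into or out of a given vertex tends to infinity with $r$.
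\begin{enumerate}[(a)]
\setcounter{enumi}{2}
\item \emph{$X'_i$ and $X'_m$ are finite and $\zeta\ne\eta$.} Choose $\zeta'$ with $\zeta\lessdot\zeta'\le\eta$, and a connecting edge $f'$ of type $(\zeta,\zeta')$. Let $\delta_e$ consist of $f_e$, then $r_e$ edges of the cycle $H_m$, then $f'$. For all $r_e$ in some infinite arithmetic progression, this is a path that can be timed to pass through the phases $\xi,\zeta,\zeta'$. Choose the $r_e$ distinct, and let $R$ be an upper bound for them.
\item \emph{$X'_i$ and $X'_m$ are finite and $\zeta=\eta$.} Let $\delta_e$ consist of $f_e$ followed by $R+1$ edges of $H_m$. By (ii) and \eqref{count}, the edges $f_e$ can be chosen distinct for the edges $e$ in this case.
\end{enumerate}
These choices have the following property.
\begin{equation}\label{sign}
\parbox{0.8\textwidth}{A given occurrence of a connecting edge in a point of $X'$ is the first connecting edge of an occurrence of $\delta_e$ for at most one $e$.}
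\end{equation}
Indeed, the components that the edge joins tell us whether we are in case (a), in case (b), or in one of (c) and (d). In cases (a) and (b) we read off $c_e$. Otherwise we look at how long the point stays in $H_m$. A stay of at most $R$ steps gives $r_e$. A longer stay means case (d), where $f_e$ determines $e$.

\medskip
\noindent{\bf (The code):}
Let $p$ be a common multiple of the periods of the components of $X'$. Time $\delta_e$ so that it starts in the phase $\xi$ and ends in a phase $\le\eta$. Moving it by a multiple of $p$ does not change these phases. So by \eqref{join} we may assume that its start is reached from $(v,0)$ by a path, which necessarily lies in $H_i$.

Let $L$ be a large multiple of $p$. The timed vertex $(w,|e|+(k-i)L)$ has phase $\eta$, so by \eqref{join} it is reached from the end of $\delta_e$. For each $e$ we thus obtain a path $\gamma_e$ in $H$ from $v$ to $w$, of length $|e|+(k-i)L$, that contains $\delta_e$ and has no connecting edge before it.

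Define $\varphi:X\to X'$ as follows. If $x$ traverses an edge of $G_j$ at time $t$, then $\varphi(x)$ traverses that edge at time $t+jL$. If $x$ enters a connecting edge $e$ from $G_i$ at time $t$, then $\varphi(x)$ enters $\gamma_e$ at time $t+iL$. By the choice of lengths and endpoints, these pieces form a bi-infinite path in $H$. The delays are bounded, so $\varphi$ is a sliding block code.

We recover $x$ from $\varphi(x)$ by reading from left to right. The first connecting edge of $\varphi(x)$, if there is one, is the edge $f_e$ of $\gamma_e$, where $e$ is the first connecting edge of $x$. By \eqref{sign} we find $e$, and hence the interval occupied by $\gamma_e$. The first connecting edge after this interval gives the second connecting edge of $x$ in the same way, and so on for finitely many steps. All remaining edges are delayed copies of edges of $x$, with known delays. Thus $\varphi$ is injective.
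\end{proof}

We return to $\pi:U\to Y$. Let $U_1,\dots,U_s$ be the components of $U$, let $d_j$ be the period of $U_j$, and put $Y_j=\pi(U_j)$. The $Y_j$ are irreducible sofic shifts, and they may overlap. Given a placement of $Z$, call an index $j$ with $Z_j\neq\emptyset$ \emph{slack} if $h(Z_j)<h(Y_j)$, and \emph{tight} otherwise.

\begin{theorem}\label{main}
Let $\pi:U\to Y$ be a factor code on an arbitrary SFT, and let $Z$ be a subshift. Then $Z$ has a $\pi$-embedding if and only if it has a placement in $U$ satisfying the following conditions.
\begin{enumerate}
\item For each tight $j$ there is a sliding block code $\psi_j:Z_j\to U_j$ such that $\pi\circ\psi_j$ is a conjugacy onto $Y_j$.
\item The shifts $Y_i$ with $i$ tight are pairwise disjoint, and none of them contains a $Y_j$ with $j$ slack.
\item There is a length-preserving injection $\theta$ from the periodic orbits of $Z$ to those of $Y$ such that, for $O\subseteq Z_j$, the orbit $\theta(O)$ is the image of an orbit of the same length in $U_j$.
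\item If $\xi<\eta$ are phases of components $U_i$ and $U_k$ for which $Y_i$ and $Y_k$ are finite, then $\#Z(\xi,\eta)\le\#\pi(U(\xi,\eta))$.
\end{enumerate}
\end{theorem}

When $\pi$ is the identity, (2) is automatic, and the theorem reads as follows.

\begin{corollary}\label{SFTtarget}
A subshift $Z$ embeds into an SFT $Y$ with components $Y_j$ if and only if it has a placement in $Y$ such that:
\begin{enumerate}
\item Each nonempty block $Z_j$ either is conjugate to $Y_j$, or satisfies $h(Z_j)<h(Y_j)$ and $q_n(Z_j)\le q_n(Y_j)$ for all $n$.
\item $\#Z(\xi,\eta)\le\#Y(\xi,\eta)$ whenever the phases $\xi<\eta$ are single points.
\end{enumerate}
\end{corollary}

The next lemma reserves disjoint parts of $Y$ for the slack blocks. Let $T$ be the union of the $Y_i$ with $i$ tight.

\begin{lemma}\label{reserve}
Suppose that condition (2) of Theorem~\ref{main} holds. Then there are irreducible SFTs $V_j\subseteq U_j$, for $j$ slack, such that $V_j$ has period $d_j$, $h(V_j)>h(Z_j)$, and $\pi$ maps $\bigcup_jV_j$ injectively into $Y\setminus T$. Moreover, for each $N$ there are SFTs $V_j'\subseteq V_j$ with the same properties and with no orbits of length at most $N$.
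\end{lemma}

\begin{proof}
Let $j$ be slack. Since $Y_j$ has a dense orbit, (2) gives $Y_j\not\subseteq T$. Hence $Y_j\cap T$ is empty or has entropy less than $h(Y_j)$ \cite[Corollary 4.4.9]{LM}. Choose distinct numbers $h_j<h(Y_j)$ that exceed the entropies of $Z_j$ and of $Y_j\cap T$.

By the Jewett--Krieger theorem \cite{Kr2}, a Bernoulli shift of entropy $d_jh_j$ is isomorphic to a minimal, uniquely ergodic subshift. This subshift has no nontrivial cyclic partition. The tower of height $d_j$ over it is a minimal subshift of entropy $h_j$, whose finest cyclic partition has $d_j$ sets. By Theorem~\ref{MacDonald}, $U_j$ contains a copy $M_j$ of this tower on which $\pi$ is injective.

The minimal sets $\pi(M_j)$ have distinct entropies, so they are disjoint. None of them is contained in $T$, so none of them meets $T$. Let $V_j$ be a high Markov approximation of $M_j$, as in Lemma~\ref{compact}. It is irreducible. Its period is a multiple of $d_j$ because $V_j\subseteq U_j$, and is not larger because $M_j\subseteq V_j$. Since $M_j$ has no periodic points, a still higher approximation serves as $V_j'$.
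\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{main}}]
\noindent{\bf (Necessity):}
By Lemma~\ref{compact}, a $\pi$-embedding of $Z$ extends to a $\pi$-embedding $\psi$ of an SFT $X\supseteq Z$. Let $\kappa$ be the map on phases induced by $\psi$. Then $\psi(Z(\xi,\eta))\subseteq U(\xi,\eta)$, and in particular $\psi(Z_j)\subseteq U_j$. Conditions (3) and (4) follow from the injectivity of $\pi\circ\psi$.

If $j$ is tight, then $\pi\psi(Z_j)$ is a nonempty subshift of $Y_j$ of full entropy, so it equals $Y_j$. This gives (1). Condition (2) follows because the sets $\pi\psi(Z_j)\subseteq Y_j$ are pairwise disjoint.

\medskip
\noindent{\bf (Sufficiency):}
We construct an SFT $X'\subseteq U$ on which $\pi$ is injective, and then apply Proposition~\ref{stretch}.

\smallskip
\emph{Step 1. For the nonempty blocks, there are irreducible SFTs $W_j\subseteq U_j$ and embeddings $\psi_j:Z_j\to W_j$ that respect the phases of $U$, such that $\pi$ is injective on $W=\bigcup_jW_j$.}

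For tight $j$, let $W_j=\psi_j(Z_j)$ with $\psi_j$ as in (1). This is the set of points fixed by the code $\psi_j\circ(\pi\psi_j)^{-1}\circ\pi$ on $U_j$, so it is an SFT. It is irreducible, being conjugate to $Y_j$. Two cyclic partitions of the irreducible shift $Z_j$ into $d_j$ clopen sets differ by a rotation. So $\psi_j$ respects phases after composition with a power of $\sigma$.

For tight $j$, the shifts $Z_j$ and $Y_j$ have equally many orbits of each length. So $\theta$ maps the periodic orbits of $Z_j$ onto those of $Y_j$. It therefore maps the periodic orbits of the slack blocks into $Y\setminus T$.

For slack $j$, take $V_j$ from Lemma~\ref{reserve}. Both $q_n(Z_j)$ and $q_n(V_j)$ vanish unless $d_j$ divides $n$, and $h(V_j)>h(Z_j)$. Hence there is an $N$ with
\begin{equation}\label{largeperiods}
q_n(Z_j)\le q_n(V_j)\qquad\text{for all $n>N$ and all slack $j$.}
\end{equation}
Take $V_j'$ for this $N$. Likewise there is an $N'\geq N$ with $q_n(Z_j)\le q_n(V_j')$ for all $n>N'$. Let $S_j\subseteq U_j$ be the union of
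\begin{itemize}
\item the SFT $V_j'$,
\item the orbits of $V_j$ whose length lies in $(N,N']$, and
\item one lift of $\theta(O)$ as in (3), for each orbit $O\subseteq Z_j$ of length at most $N$.
\end{itemize}
Then $q_n(Z_j)\le q_n(S_j)$ for every $n$. The first two parts lie in $V_j$, and their images contain no orbit of length at most $N$. So $\pi$ maps $\bigcup_jS_j$ injectively into $Y\setminus T$.

For each periodic orbit $O\subseteq S_j\setminus V_j'$, add to $S_j$ one orbit of $U_j$ that goes from $V_j'$ to $O$, and one that goes from $O$ to $V_j'$. The set $S_j$ remains closed. The image of a new orbit is asymptotic to two disjoint subshifts of $Y\setminus T$, and different new orbits give different ordered pairs of subshifts. So $\pi$ still maps $\bigcup_jS_j$ injectively into $Y\setminus T$.

Let $W_j$ be a high Markov approximation of $S_j$. By Lemma~\ref{compact}, $\pi$ is injective on $W$. The new orbits make $W_j$ irreducible, and its period is $d_j$ since $V_j'\subseteq W_j\subseteq U_j$. Fix a phase $\xi$ of $U_j$. Theorem~\ref{Krieger}, applied to $\sigma^{d_j}$, embeds $Z(\xi,\xi)$ into $W_j\cap\xi$. Extending equivariantly gives $\psi_j$. This completes Step 1.

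Note that $W_j$ is finite exactly when $Y_j$ is. In that case both are single orbits of the same length $\ell$. We have $d_j\mid\ell$ because $W_j\subseteq U_j$, and $\ell\mid d_j$ because $U_j$ factors onto $Y_j$. So each phase of $U_j$ contains exactly one point of $W_j$, and $\pi$ is constant on that phase.

\smallskip
\emph{Step 2. The choice of $X$.}
Replace the SFT $X$ of the placement by $X\cap Z^{(n)}$ with $n$ large. By Lemma~\ref{compact} we may assume that $X_j$ is empty when $Z_j$ is, and that each $\psi_j$ extends to an embedding $X_j\to W_j$. This extension respects the phases of $U$ for large $n$, as that is a condition on words of bounded length.

For each pair $\xi,\eta$, the sets $X(\xi,\eta)\cap Z^{(n)}$ decrease to $Z(\xi,\eta)$. If one of them meets only finitely many orbits, the sequence stabilizes. So we may also assume that
\begin{equation}\label{stable}
\#X(\xi,\eta)<\infty\quad\Longrightarrow\quad X(\xi,\eta)=Z(\xi,\eta).
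\end{equation}
Let $B\ge1$ be an upper bound for the finite values of $\#X(\xi,\eta)$.

\smallskip
\emph{Step 3. The choice of $X'$.}
Consider the pairs $(\xi',\eta')$ of phases of $W$ that lie in phases $\xi<\eta$ of $U$. Take one pair from each $\sigma$-orbit of such pairs. By \eqref{join}, some point of $U$ is left-asymptotic to a point of $\xi'$ and right-asymptotic to a point of $\eta'$. Select one such point, unless $\xi'$ and $\eta'$ are both single points.

In that remaining case, select $\min\{B,\#\pi(U(\xi,\eta))\}$ such points whose images lie in distinct orbits. This is possible because the two tails of any $u\in U(\xi,\eta)$ can be redirected, within the phases $\xi$ and $\eta$, to agree with $\xi'$ and $\eta'$. Doing so does not change $\pi(u)$, as $\pi$ is constant on each of these phases.

Let $S$ be the union of $W$ and the orbits of the selected points. It is a subshift. The image of a selected point is asymptotic to two different components of $\pi(W)$. So this image is neither periodic nor in $\pi(W)$, and it determines $(\xi',\eta')$. Hence $\pi$ is injective on $S$.

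Let $X'=S^{(n)}$ with $n$ large, so that $X'\subseteq U$ and $\pi$ is injective on $X'$. The subshifts $S^{(n)}\cap\bigcup_jU_j$ decrease to the SFT $W$, so they equal $W$ for large $n$. Thus the components of $X'$ are exactly the $W_j$.

\smallskip
\emph{Step 4. The embedding.}
The codes $\psi_j:X_j\to W_j$ induce a map $\kappa':\Ph(X)\to\Ph(X')$. It commutes with $\sigma$, and $\kappa'(\beta)\subseteq\kappa(\beta)$ for every $\beta$. Let $\beta\le\gamma$ in $\Ph(X)$. If $\kappa(\beta)=\kappa(\gamma)$, then a point going from $\beta$ to $\gamma$ lies in a block $X_j$. It is mapped into the irreducible SFT $W_j$, so $\kappa'(\beta)=\kappa'(\gamma)$. If $\kappa(\beta)<\kappa(\gamma)$, then $\kappa'(\beta)<\kappa'(\gamma)$ by Step 3. So $\kappa'$ is a placement of $X$ in $X'$ with the same nonempty blocks as $\kappa$, and the $\psi_j$ satisfy hypothesis (i) of Proposition~\ref{stretch}.

Let $\xi'<\eta'$ be one-point phases of $X'$, lying in the phases $\xi<\eta$ of $U$. By the note after Step 1, the set $X(\xi',\eta')$ for $\kappa'$ equals the set $X(\xi,\eta)$ for $\kappa$. If it meets finitely many orbits, then \eqref{stable}, condition (4) and Step 3 give
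\[
\#X(\xi',\eta')=\#Z(\xi,\eta)\le\min\{B,\#\pi(U(\xi,\eta))\}\le\#X'(\xi',\eta').
\]
This is hypothesis (ii). So $X$ embeds into $X'$, and the restriction of this embedding to $Z$ is a $\pi$-embedding.
\end{proof}

\begin{proof}[{\bf Proof of Proposition \ref{special}}]
Here the phases are the components, so a placement is just an order-preserving map of components. The components of the SFT $Z_j$ are the components $C$ sent to $Y_j$. Hence $h(Z_j)=\max_Ch(C)$ and $q_n(Z_j)=\sum_Cq_n(C)$, and $Z_j$ is irreducible exactly when there is one such $C$. No phase is a single point, so the second condition of Corollary~\ref{SFTtarget} is vacuous. Its first condition is the one in the proposition.
\end{proof}

\section{Properties of covers and placements}\label{sec:placements}

To apply Theorem~\ref{main} to all embeddings of an SFT into a sofic shift, we need a cover through which they all factor. The one below is a variant of the universal automaton of a regular language, which goes back to Conway \cite{Co}. It is usually reducible, even when $Y$ is mixing.

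\begin{proposition}\label{universal}
Given a sofic shift $Y$, one can compute a factor code $\pi:U\to Y$ on an SFT such that every sliding block code from an SFT into $Y$ factors through $\pi$. In particular, an SFT embeds into $Y$ if and only if it has a $\pi$-embedding.
\end{proposition}

\begin{proof}
Fix an essential labeled graph presenting $Y$. For a set $E$ of vertices and a symbol $a$, let $Ea$ be the set of endpoints of edges labeled $a$ that start in $E$. Form a new graph whose vertices are the nonempty families of nonempty sets of vertices. Draw an edge labeled $a$ from $\mathcal S$ to $\mathcal S'$ when $Ea\in\mathcal S'$ for every $E\in\mathcal S$. Let $U$ be the edge shift of this graph and $\pi$ the labeling. If a path labeled $w$ starts at $\mathcal S$, then $Ew\ne\emptyset$ for $E\in\mathcal S$. So $\pi(U)\subseteq Y$.

Let $\varphi$ be a code from an SFT into $Y$, recoded as a $1$-block code on the edge shift of an essential graph. The image of a left-infinite path in this graph is a left ray of $Y$. Associate to the ray the nonempty set of terminal vertices of the paths that present it. Let $\mathcal S(v)$ be the family of sets obtained in this way from the left-infinite paths ending at $v$. An edge from $v$ to $v'$ with image $a$ then gives an edge labeled $a$ from $\mathcal S(v)$ to $\mathcal S(v')$. This lifts $\varphi$ to $U$. Taking $\varphi$ onto shows that $\pi$ is onto.
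\end{proof}

The SFT $X$ in a placement is not specified in advance. However, the conditions of Theorem~\ref{main} involve only the sets $Z(\xi,\eta)$. Call two placements of $Z$ \emph{equivalent} if they give the same sets.

\begin{proposition}\label{list}
A sofic shift $Z$ has finitely many placements in $U$ up to equivalence, and they can be listed effectively.
\end{proposition}

\begin{proof}
Let $\rho:\tilde X\to Z$ be a $1$-block factor code on the edge shift of an essential graph. A placement of $Z$ pulls back to a placement $\tilde\kappa:\Ph(\tilde X)\to\Ph(U)$ such that
\begin{equation}\label{fibers}
\tilde\kappa\circ\alpha\text{ and }\tilde\kappa\circ\omega\text{ are constant on the fibers of }\rho.
\end{equation}
We then have $Z(\xi,\eta)=\rho(\tilde X(\xi,\eta))$. There are finitely many maps $\tilde\kappa$. Condition \eqref{fibers} is decidable: it says that $\tilde\kappa$ pulls back to the same placement of the SFT $\{(x,x'):\rho x=\rho x'\}$ under the two projections. It remains to show that every placement $\tilde\kappa$ satisfying \eqref{fibers} comes from a placement of $Z$.

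Call a word \emph{stable} if it labels a path inside a component of $\tilde X$. Such a path, placed at given times, determines a phase of $\tilde X$ and so a phase of $U$. For stable words of some length $m$, and hence for all longer ones, this phase of $U$ depends only on the word and its position. Otherwise compactness would give two nonwandering points that violate \eqref{fibers}. Choose $M$ so that every path of length $M$ has $m$ consecutive edges inside a component. Choose $M'$ so that every path of length $M'$ has $M$ such edges.

Suppose that a word of $Z$ contains stable words of length $M$ at positions $a<b$. We claim that the phase of the first is at most the phase of the second. If they overlap in at least $m$ symbols, the phases are equal. Otherwise, take a path labeled by the whole word. Within each of the two occurrences, this path has $m$ consecutive edges inside a component, and these edges give the phase of that occurrence. The first such segment starts before the second, so the claim follows because $\tilde\kappa$ preserves order.

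Let $X=Z^{(M'+1)}$. In a point of $X$, stable words of length $M$ occur with bounded gaps, and two consecutive occurrences lie in one word of $Z$. So their phases are nondecreasing from left to right. Now take two points in the same phase of $X$, and an occurrence in each. By \eqref{join}, either occurrence can be followed by the other in a point of $X$, after moving the latter by a common multiple of the periods of the components of $X$ and $U$. So the two occurrences have the same phase in $U$. This defines a map $\kappa:\Ph(X)\to\Ph(U)$. It commutes with $\sigma$, preserves order, and pulls back to $\tilde\kappa$.
\end{proof}

\section{Decidability of the conditions in Theorem \ref{main}}\label{sec:decide}

Entropies of sofic shifts can be compared effectively. Inclusion, disjointness, irreducibility and the finite type property of sofic shifts are decidable, as is injectivity of a sliding block code on an SFT. Beyond these standard facts we use two results.
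\begin{itemize}
\item It is decidable whether a sliding block code between SFTs has a right inverse that is a sliding block code (Salo and T\"orm\"a \cite{ST1}).
\item It is decidable whether two mixing SFTs are conjugate \cite{C}.
\end{itemize}

\begin{theorem}\label{decide}
There is a finite procedure that decides, given a sofic shift $Z$ and a factor code $\pi:U\to Y$ on an SFT, whether $Z$ has a $\pi$-embedding.
\end{theorem}

\begin{proof}
List the placements of $Z$ by Proposition~\ref{list}. For each of them the blocks $Z_j=\rho(\tilde X_j)$ are computable sofic shifts, so we can find the tight and the slack indices. We test the four conditions of Theorem~\ref{main} in order.

Condition (1) holds for $j$ if and only if $\pi:U_j\to Y_j$ has a sliding block right inverse and $Z_j$ is conjugate to $Y_j$. As seen in Step 1 above, $Y_j$ and $Z_j$ must then be irreducible SFTs. We check this first, and then test for a right inverse by \cite{ST1}. Two irreducible SFTs are conjugate if and only if they have the same period $d$ and the restrictions of $\sigma^d$ to a phase of each are conjugate. These restrictions are mixing SFTs, so \cite{C} applies.

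Condition (2) concerns only disjointness and inclusion of sofic shifts.

Suppose that (1) and (2) hold, and turn to (3). Search through the sub-SFTs of the $U_j$ for a family $V_j$ with the properties in the first assertion of Lemma~\ref{reserve}. These properties are decidable, and the lemma guarantees that the search ends. Next find $m$ with $|\Bl_m(Z_j)|^{1/m}<e^{h(V_j)}$ for all slack $j$. We have
\[
q_n(Z_j)\le|\Bl_m(Z_j)|^{\lceil n/m\rceil}.
\]
For $n$ divisible by $d_j$, the eigenvalues of an adjacency matrix of $V_j$ give an explicit lower bound for $q_n(V_j)$ with leading term $d_je^{nh(V_j)}$; see \cite[Section 10.1]{LM} or \cite[Section 5]{MMW}. So we can compute an $N$ for which \eqref{largeperiods} holds.

On orbits of length greater than $N$, the injection $\theta$ always exists. Use $\pi\circ\psi_j$ on the tight blocks, and send the orbits of a slack block $Z_j$ to orbits of $\pi(V_j)$. On orbits of length at most $N$, the existence of $\theta$ is a finite matching problem.

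Finally, consider (4). If $Z_i$ or $Z_k$ is empty, then so is $Z(\xi,\eta)$. Otherwise, by (1) and (2), each of the sets $\rho(\tilde X(\xi,\eta))$ and $\pi(U(\xi,\eta))$ consists of points that go from one given periodic orbit to a different one. The orbit of such a point has a unique representative $z$ that first differs from its left-asymptotic periodic point at time $0$. This $z$ is described by its two asymptotic periodic points, together with the shortest word $z_{[0,n)}$ after which it agrees with the second of them. For each of the finitely many pairs of periodic points, the words that arise form a regular language, which can be computed from the labeled graph. The cardinality of a regular language is computable, so (4) is decidable.
\end{proof}

\begin{corollary}\label{either}
There is a finite procedure that decides, given sofic shifts $Z$ and $Y$ of which at least one is an SFT, whether $Z$ embeds into $Y$.
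\end{corollary}

\begin{proof}
Apply Theorem~\ref{decide}. If $Y$ is an SFT, let $\pi$ be the identity. If $Z$ is an SFT, take $\pi$ from Proposition~\ref{universal}.
\end{proof}

\begin{remark}
The result of \cite{C} is used only for tight blocks of positive entropy. Without it, the proof shows that the problem in Corollary~\ref{either} is Turing equivalent to the conjugacy problem for mixing SFTs.
\end{remark}

We close with two observations on pairs of strictly sofic shifts. First, in a sofic shift a wandering orbit can return to the component it left. The delays of Proposition~\ref{stretch} are then unavailable, and the amount of connection matters even between infinite components.

\begin{example}\label{defects}
For $a\ge1$, let $F_a$ be the sofic shift of sequences over $\{0,1,*_1,\dots,*_a\}$ that contain at most one starred symbol. Then $F_a$ embeds into $F_b$ only if $a\le b$.

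Indeed, an embedding maps the full $2$-shift into itself, and hence onto itself. So it sends points with one starred symbol to points with one starred symbol. By Lemma~\ref{compact}, for large $n$ its block map sends the sequences of period $n$ with one starred symbol per period injectively to sequences of the same kind. Thus $an2^{n-1}\le bn2^{n-1}$.
\end{example}

Second, mixing and an entropy gap do not remove the reducible, equal entropy problem. Recall that an irreducible sofic shift is of \emph{almost finite type} if it has an irreducible SFT cover that is both left-closing and right-closing. Near Markov shifts are examples.

\begin{proposition}\label{AFT}
From nonempty SFTs $X$ and $X'$ one can compute mixing sofic shifts $Z$ and $Y$ of almost finite type, with $h(Z)<h(Y)$, such that $Z$ embeds into $Y$ if and only if $X$ embeds into $X'$.
\end{proposition}

\begin{proof}
Let $X$ and $X'$ be the edge shifts of essential graphs $G$ and $G'$. Let $q$ be a prime greater than the number of vertices of $G$. For an essential graph $H$ and $k\ge1$, define a labeled graph as follows. Its main vertices are the pairs $(v,c)$, with $v$ a vertex of $H$ and $c\in\mathbb Z/q\mathbb Z$. Each edge $e:v\to w$ of $H$ gives edges $(v,c)\to(w,c+1)$ labeled $e$. For each pair $v,w$, add $k$ \emph{new paths} of length $q$ and $k$ of length $q+1$ from $(v,0)$ to $(w,0)$. All edges of the new paths carry distinct new labels.

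This graph is primitive, left-resolving and right-resolving. So it presents a mixing shift $C(H,k)$ of almost finite type. This shift contains the edge shift of $H$, and every point of period less than $q$ lies in that edge shift. Every finite maximal run of $H$-labels has length divisible by $q$. Put $Z=C(G,1)$ and $Y=C(G',k)$. Here $k$ is so large that $h(Z)<h(Y)$ and $k\ge|\Bl_{q+1}(Z)|\,(|\Bl_1(X')|+1)^{q+1}$.

Let $\varphi:Z\to Y$ be an embedding. We show that $\varphi(X)\subseteq X'$. If not, some path $u$ in $G$ forces a new label in the image. Extend $u$ so that it starts on a cycle $c_0$ and ends on a cycle $c$, both of length less than $q$. For each $n$, choose $m$ so that $q$ divides the length of $w_n=c_0^muc^n$. Take points of $Z$ that contain $w_n$, then a new path, then $w_0$, and that do not depend on $n$ to the right of $w_n$. For large $n$, the middle of $c^n$ is mapped to $G'$-labels, since $|c|<q$. The maximal run of $G'$-labels containing it is finite, because of the two copies of $u$. Its length is $n|c|$ plus a constant. This cannot be divisible by $q$ for two consecutive values of $n$, a contradiction.

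Conversely, let $\psi:X\to X'$ be an embedding, and let $r$ be a coding radius for both $\psi$ and its inverse. Cut each $z\in Z\setminus X$ into \emph{pieces}: the new paths, and words of $q$ labels from $G$ aligned with them. Call a piece \emph{outer} if it is a new path or comes within distance $2r$ of one. At times $t$ outside the outer pieces, put $\varphi(z)_t=\psi(z)_t$, computed by the block map of $\psi$.

Replace each outer piece by a new path of $Y$ of the same length. Choose this path to record the piece, together with those values $\psi(z)_t$ on it that are defined; the bound on $k$ allows this. Each endpoint of the path is dictated by the adjacent $G'$-label if there is one, and is a fixed vertex otherwise. With $\varphi=\psi$ on $X$, this defines a sliding block code $Z\to Y$. From $\varphi(z)$ we can read the outer pieces and all defined values $\psi(z)_t$. These values determine $z$ at every time more than $2r$ away from the new paths. So $\varphi$ is injective.
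\end{proof}

\end{document}
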